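\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\st}{st}
\title{Graph approximations to the Hodge spectra of singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the combinatorial Hodge Laplacians of proximity graphs on metric-measure spaces. On a class that contains compact $\RCD(K,N)$ spaces, projective varieties and Riemannian polyhedra, they converge in every degree to the $L^2$ Hodge Laplacian in the strong resolvent sense. On $\RCD(K,N)$ spaces the eigenvalues converge for functions and for $1$-forms. On a polyhedron the eigenvalues converge in all degrees if and only if the link of every face of codimension $c$ has no reduced real homology in degrees at most $c/2-1$. Otherwise there are spurious eigenvalues, and we bound their number from below.
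\end{abstract}

\maketitle

\section{Introduction}

Spectral methods in data analysis replace an unknown space by a proximity graph on a finite sample. The cliques of this graph form the Vietoris--Rips complex, which has a combinatorial Laplacian in every degree. In degree zero this is the graph Laplacian, and in higher degrees it is used to detect holes and to decompose flows. To interpret its eigenvalues, one needs to know whether they approach those of the Hodge Laplacian of the underlying space. Since data need not lie on a manifold, the question should be asked for singular spaces.

For functions, Burago, Ivanov and Kurylev \cite{BIK} proved spectral convergence for arbitrary weighted nets on closed manifolds. They studied stability at a fixed radius on metric-measure spaces in \cite{BIK2}. Lu \cite{Lu} treated manifolds with boundary and spaces glued out of manifolds by modifying the graph near the singularities, and Inagaki \cite{I} treated non-collapsed Ricci limits. Lu asked which metric-measure spaces admit a limit operator, and proposed graph approximations to the Hodge Laplacian.

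For forms, the classical theorem of Dodziuk and Patodi \cite{DP} concerns triangulations of smooth manifolds. Hodge theory at a fixed scale on metric spaces was developed in \cite{BSSS}, and Hinz and Kommer \cite{HK} obtained non-local-to-local limits for fixed test forms on Dirichlet spaces. For samples from smooth manifolds, consistency results and energy estimates appear in \cite{CWMK,LWZ}. Lee and Maggs \cite{LM} obtained upper bounds for the eigenvalues and convergence of harmonic $1$-forms, and L\^e \cite{Le} studied spectral convergence of a different, extrinsic discretization.

In this paper we address Lu's two questions together, with one operator that uses no knowledge of the singular set. We identify its limit in all degrees on a large class of spaces. Convergence of the eigenvalues is a finer matter: it always holds up to degree one under a lower Ricci bound, and on polyhedra it is decided exactly by the topology of the links.

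\begin{definition}
Let $(M,d)$ be a compact metric space with a finite doubling Borel measure $\mu$. We call $M$ rectifiable of dimension $n\geqslant1$ if, up to a null set, it is a countable disjoint union of Borel sets $U$ with bi-Lipschitz maps $\varphi:U\to\R^n$ such that $\varphi_\#(\mu|_U)$ is absolutely continuous and the metric differential of $\varphi^{-1}$ at $\varphi(y)$ is a Euclidean norm for a.e.\ $y\in U$.
\end{definition}

Such a space has Euclidean cotangent spaces almost everywhere (Section 2), and hence Hilbert spaces of $L^2$ forms. A \emph{test form} is $\theta=f^*\alpha$, where $f$ is a Lipschitz map from $M$ to a Euclidean space and $\alpha$ is a smooth form there. We put $\dd\theta=f^*\dd\alpha$.

\begin{definition}
A rectifiable space is admissible if $\dd$ is closable: whenever test forms satisfy $\theta_i\to0$ and $\dd\theta_i\to\beta$ in $L^2$, one has $\beta=0$. We denote the closure again by $\dd$, and put $\Delta_M^k=\dd^*\dd+\dd\dd^*$ on $k$-forms.
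\end{definition}

A \emph{Riemannian polyhedron} is a finite connected simplicial complex of pure dimension $n$, with smooth Riemannian metrics on the closed simplices that agree on common faces. It carries its volume and its length metric. We also allow the Euclidean distance and the volume induced by a bi-Lipschitz embedding that is smooth on each closed simplex. Riemannian polyhedra, complex projective varieties of pure dimension (with the ambient distance and volume) and compact $\RCD(K,N)$ spaces are admissible (Lemma \ref{examples}). Throughout, $N<\infty$ and $M$ is not a point. The last class contains Alexandrov spaces and Ricci limits, collapsed or not. On a polyhedron, $\Delta_M^0$ has the Neumann and Kirchhoff conditions of \cite{Lu}.

We use the weighted graphs $\Gamma=\Gamma_{\varepsilon,\rho}$ of \cite{BIK}. Thus $X\subset M$ is finite, $M$ is partitioned into Borel sets $V_x\subset B_\varepsilon(x)$, $x\in X$, of measures $\mu_x>0$, and two vertices are adjacent if their distance is less than $\rho$. Put $\mu_X=\sum\mu_x\delta_x$ and $v(x)=\mu_X(B_\rho(x))$. Let $C^k$ be the space of alternating functions on the tuples $\bx=(x_0,\dots,x_k)\in X^{k+1}$ of diameter less than $\rho$, with the usual coboundary $\delta$ and the norm
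\begin{equation}\label{norm}
\|u\|^2=\frac{a_k}{\rho^{2k}}\sum_{\bx}\frac{\mu_{x_0}\cdots\mu_{x_k}}{v(x_0)^k}\,u(\bx)^2 .
\end{equation}
To define $a_k$, let $\nu_n$ be the volume of the unit ball of $\R^n$, and let $\Omega_k\subset(\R^n)^{k+1}$ consist of the tuples of diameter less than $1$. For a constant $k$-form $\theta$ put $I\theta(\xi)=\theta(\xi_1-\xi_0,\dots,\xi_k-\xi_0)/k!$. By $O(n)$-invariance, for $k\leqslant n$ there is $a_k>0$ with
\begin{equation}\label{ak}
a_k\nu_n^{-k-1}\int_{\Omega_k\cap\{|\xi_0|<1\}}I\theta\, I\theta'\,d\xi=\langle\theta,\theta'\rangle .
\end{equation}
Put $a_{n+1}=1$. The \emph{graph Hodge Laplacian} is $\Delta_\Gamma^k=\delta^*\delta+\delta\delta^*$ on $C^k$, for $0\leqslant k\leqslant n$. One has $a_0=1$ and $a_1=n+2$, so $-\Delta_\Gamma^0$ is the operator of \cite{BIK} with $v$ in the role of $\nu_n\rho^n$.

\begin{remark}
All limits are taken along an arbitrary sequence of graphs with $\rho+\varepsilon/\rho\to0$. For a test form $\theta=f^*\alpha$, let $R\theta(\bx)$ be the integral of $\alpha$ over the affine simplex $[f(x_0),\dots,f(x_k)]$. By Stokes' theorem $\delta R\theta=R\,\dd\theta$. We write $u\wto\omega$ if $\|u\|$ is bounded and $\langle u,R\theta\rangle\to\langle\omega,\theta\rangle$ for all test forms, and $u\to\omega$ if also $\|u\|\to\|\omega\|$.
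\end{remark}

Denote by $\lambda_j^k(\Gamma)$ and $\lambda_j^k(M)$ the min-max values of the two operators.

\begin{main}\label{T1}
Let $M$ be admissible and $0\leqslant k\leqslant n$. If $u\to\omega$, then
$$F(\Delta_\Gamma^k)u\to F(\Delta_M^k)\omega$$
for every continuous function $F$ on $[0,\infty)$ vanishing at infinity. Consequently every point of the spectrum of $\Delta_M^k$ is a limit of eigenvalues of $\Delta_\Gamma^k$, and $\limsup\lambda_j^k(\Gamma)\leqslant\lambda_j^k(M)$ for every $j$.
\end{main}

We say that \emph{the spectra converge in degree $k$} if $\Delta_M^k$ has discrete spectrum, $\lambda_j^k(\Gamma)\to\lambda_j^k(M)$ for every $j$, and the corresponding unit eigenvectors converge to eigenforms along subsequences.

\begin{main}\label{T2}
On every compact $\RCD(K,N)$ space the spectra converge in degrees $0$ and $1$. The limit operators are the Laplacian of the Cheeger energy and Gigli's Hodge Laplacian on $1$-forms.
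\end{main}

For a face $\sigma$ of a polyhedron let $L_\sigma$ be its link, and consider the condition
\begin{equation}\tag{$\mathrm{L}_\ell$}
\widetilde H_i(L_\sigma;\R)=0\quad\text{whenever }0\leqslant i<\ell\text{ and }2i+2\leqslant\operatorname{codim}\sigma .
\end{equation}

\begin{main}\label{T3}
Let $M$ be a Riemannian polyhedron and $0\leqslant\ell\leqslant n$. The spectra converge in all degrees $k\leqslant\ell$ if and only if $(\mathrm L_\ell)$ holds.
\end{main}

Thus convergence depends neither on the metric nor on the nets. The condition $(\mathrm L_0)$ is empty, so the obstruction cannot be seen on functions. The next theorem measures the failure. Let $\mathcal N^k_\Gamma(\Lambda)$ and $\mathcal N^k_M(\Lambda)$ count the eigenvalues less than $\Lambda$.

\begin{main}\label{T4}
Let $M$ be admissible and bi-Lipschitz equivalent to a Riemannian polyhedron, with $\mu$ comparable to the volume. Suppose that $(\mathrm L_i)$ holds and that $(\mathrm L_{i+1})$ fails at a face of dimension $m$. Then $\Delta_M^{i+1}$ has discrete spectrum, and there are $\kappa,\Lambda_0>0$ such that, for every sequence of graphs with $\rho+\varepsilon/\rho\to0$,
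$$\liminf\mathcal N^{i+1}_\Gamma(\Lambda)\geqslant\mathcal N^{i+1}_M(\Lambda)+\kappa\Lambda^{m/2}\qquad(\Lambda\geqslant\Lambda_0).$$
\end{main}

The extra term has the order of Weyl's law on the singular face. Theorem \ref{T4} also shows that Theorem \ref{T2} is false in degree $3$ (Example \ref{susp}). We do not decide degree $2$ on $\RCD$ spaces, and we do not obtain rates of convergence.

\subsection*{Ideas of the proof}
As in \cite{BIK,Lu}, we use a discretization operator $R$ and a smoothing operator $W$. The latter is a Whitney map built from the kernel of \cite{BIK}. Both commute with the differentials.

(1) On cochains with bounded coboundary, $W$ is asymptotically adjoint to $R$. To see this we take a two-scale limit in the sense of homogenization theory \cite{Al}. It is a translation invariant cocycle on almost every tangent space, where the two operators can be compared exactly. This gives Theorem \ref{T1}.

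(2) Eigenvectors may still concentrate on null sets. This is ruled out if discrete chains can be replaced by $L^2$ chains of comparable norm, a property analogous to the bounded cochain projections of \cite{AFW}. In degree one, geodesics and the Poincar\'e inequality provide the replacement. On a polyhedron, a randomized form of Hausmann's crushing \cite{Ha} fills all local discrete cycles. Cheeger's cone calculation \cite{Ch} fills local $L^2$ cycles under the link condition, and Weil's double complex \cite{We} assembles the fillings.

(3) When the link condition fails, the cone over a cycle in the link has infinite $L^2$ norm. It is dual to cochains that concentrate on the face and vary slowly along it. These give the spurious eigenvalues.

Section 2 collects facts about admissible spaces, and Section 3 proves Theorems \ref{T1} and \ref{T2}. Section 4 studies $L^2$ chains on polyhedra and gives examples. Section 5 proves Theorems \ref{T3} and \ref{T4}.

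\section{Admissible metric-measure spaces}

Constants $C$ do not depend on the graph, and $\rho+\varepsilon/\rho$ is assumed small. Extend each chart $\varphi$ to a Lipschitz map on $M$. For a.e.\ $y\in U$, write the metric differential of $\varphi^{-1}$ at $\varphi(y)$ as $|G_y\,\cdot|$ with $G_y$ symmetric and positive, and put
$$e_y(x)=G_y(\varphi(x)-\varphi(y)),\qquad \mu^y=\frac{\nu_n\,\mu_X}{\mu(B_\rho(y))}.$$
Since $\mu$ is doubling, Lebesgue's differentiation theorem holds, and $U$ is $o(\rho)$-dense in $B_\rho(y)$ at its density points. Applying the theorems of Kirchheim \cite{Ki}, Lebesgue and Rademacher in the charts gives the following, for a.e.\ $y$ and every fixed $L$.
\begin{itemize}
\item[(E1)] $|e_y(x)-e_y(x')|=d(x,x')+o(\rho)$ uniformly on $B_{L\rho}(y)$.
\item[(E2)] The image of $\mu^y|_{B_{L\rho}(y)}$ under $e_y/\rho$ converges weakly to Lebesgue measure on the ball of radius $L$. The same holds with $\mu$ in place of $\mu_X$.
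\item[(E3)] $e_{y'}(x)=e_y(x)-e_y(y')+o(\rho)$ uniformly in $x\in B_{L\rho}(y)$, for all $y'\in B_{L\rho}(y)$ outside a set of vanishing relative measure.
\end{itemize}
Property (E3) holds at the Lebesgue points of $1_UG_y$. By (E1) and (E2), both $v(x)$ and $\mu(B_\rho(x))$ equal $(1+o(1))\mu(B_\rho(y))$ on $B_{L\rho}(y)$. Each Lipschitz function $f$ satisfies, for a.e.\ $y$,
$$f(x)=f(y)+\langle\dd f(y),e_y(x)\rangle+o(d(x,y)),$$
and $|\dd f(y)|$ is its pointwise Lipschitz constant. We regard $k$-forms as maps $M\to\Lambda^k\R^n$. Test forms are dense in $L^2$, since they include Lipschitz multiples of $\dd\varphi_{i_1}\wedge\dots\wedge\dd\varphi_{i_k}$.

\begin{lemma}\label{examples}
Riemannian polyhedra, projective varieties of pure dimension and compact $\RCD(K,N)$ spaces are admissible. In the last case $\Delta_M^0$ and $\Delta_M^1$ are the operators named in Theorem \ref{T2}, and they have discrete spectra.
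\end{lemma}

\begin{proof}
Spaces of the first two types are Ahlfors regular and smooth outside a closed null set. Closability follows by integrating against smooth forms compactly supported in the smooth part.

A compact $\RCD(K,N)$ space is doubling. For a single $n$ and every $\eta>0$, it is covered a.e.\ by $(1+\eta)$-bi-Lipschitz charts into $\R^n$ in which $\mu$ is absolutely continuous \cite{MN,KM,BS}. Hence it is rectifiable, and our $L^2$ forms are those of Gigli \cite{GP}. Gigli's exterior derivative is closed, and is given by the usual formula on the forms $f_0\,\dd f_1\wedge\dots\wedge\dd f_k$ whose entries are Lipschitz with Laplacian in $W^{1,2}$ \cite[\S3.5]{G}. Call sums of these forms regular. The heat flow approximates a Lipschitz function in $W^{1,2}$ by such entries, with bounded Lipschitz constants. So $\dd$ is closable, and regular forms are a core. In degree zero $\dom\dd=W^{1,2}$, which embeds compactly in $L^2$.

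The form domain $H$ of Gigli's Laplacian on $1$-forms is the closure of the regular forms in $\dom\dd\cap\dom\dd^*$. It contains $\dd f$ for every $f\in\dom\Delta_M^0$, again by the heat flow. The exact part of any element of $\dom\dd^*$ is of this form. Now let $\omega\in\dom\dd\cap\dom\dd^*$, and take regular $\omega_i\to\omega$ in $\dom\dd$. The coclosed parts of the $\omega_i$ lie in $H$, and they converge in the norm of $H$ to the coclosed part of $\omega$. Thus $\omega\in H$ and the two operators agree. Gigli's operator has compact resolvent by \cite{Br}.
\end{proof}

\begin{lemma}\label{dist}
On $\{d(x,y)<\rho\}$, the difference between the differential of $d(x,\cdot)$ at $y$ and $-e_y(x)/|e_y(x)|$ tends to zero in measure with respect to $d\mu^y(x)\,d\mu(y)$.
\end{lemma}

\begin{proof}
Fix a typical $y_0\in U$ and any points $x\in B_{2\rho}(y_0)$. Regard $d(x,y)/\rho$, for $y\in U$, as a function of $\xi=e_{y_0}(y)/\rho$, and extend it to $\R^n$ with bounded Lipschitz constant. By (E1) it differs from $|\xi-e_{y_0}(x)/\rho|$ by $o(1)$ on bounded sets. So the difference of the two gradients tends weakly to zero. The second gradient has length $1$, and the first has length at most $1+o(1)$ outside a set of vanishing measure, since $G_y\to G_{y_0}$ in measure. Hence the difference tends to zero in $L^2$. By (E3) this proves the claim for $y\in B_\rho(y_0)$ in relative measure, uniformly in $x$. Integrate over $y_0$, using doubling and dominated convergence.
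\end{proof}

The last lemma of this section is a Euclidean statement of van Est type.

\begin{lemma}\label{flat}
Let $\hat u\in L^2_{\rm loc}((\R^n)^{k+1})$, $k\leqslant n$, be alternating and translation invariant, with $\delta\hat u=0$ a.e.\ on $\Omega_{k+1}$. Let $\psi$ be a Lipschitz probability density supported in $\{|\xi|\leqslant\eta\}$, where $\eta\leqslant1/8$, and put
$$w=(-1)^k\int\hat u(\xi)\,\psi(\xi_0)\,\dd\psi(\xi_1)\wedge\dots\wedge\dd\psi(\xi_k)\,d\xi .$$
Then $\langle w,\theta\rangle=a_k\nu_n^{-k-1}\int_{\Omega_k\cap\{|\xi_0|<1\}}\hat u\,I\theta\,d\xi$ for every constant $k$-form $\theta$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Regard $\hat u$ as a multilinear form on compactly supported $L^2$ functions. On the affine space of functions $q$ of integral one, define the $k$-form $\alpha_q(q_1,\dots,q_k)=k!\,\hat u(q,q_1,\dots,q_k)$. Its restriction to functions supported in a given set of diameter less than $1$ is closed. Indeed, for $q_i$ of integral zero,
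$$\dd\alpha(q_0,\dots,q_k)=(k+1)!\,\hat u(q_0,\dots,q_k)=(k+1)!\,\delta\hat u(q,q_0,\dots,q_k)=0.$$
The pull-back of $\alpha$ under the $C^1$ map $\xi\mapsto\psi_\xi=\psi(\cdot-\xi)$ is the constant form $w$. The linear homotopy between two such maps commutes with translations, so their pull-backs differ by the differential of a constant form. Thus $w$ does not depend on $\psi$.

For a tuple $\xi$ of diameter less than $1-2\eta$, consider the singular simplices $t\mapsto\sum t_i\psi_{\xi_i}$ and $t\mapsto\psi_{\sum t_i\xi_i}$. Stokes' theorem for the linear homotopy between them gives
$$\hat u(\psi_{\xi_0},\dots,\psi_{\xi_k})-Iw(\xi)=\delta b(\xi),$$
with $b$ bounded, alternating and translation invariant. Multiply by $I\theta$ and integrate over such tuples modulo translations. The right side contributes zero. Indeed, by symmetry it suffices to consider the term $b(\xi_1,\dots,\xi_k)$ and to integrate first in $\xi_0\in\bigcap_{i\geqslant1}B_{1-2\eta}(\xi_i)$. Reflection in the affine span of $\xi_1,\dots,\xi_k$ preserves this set and changes the sign of $I\theta$. Now let $\eta\to0$ and use (\ref{ak}).
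\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection*{Upper bound for $\lambda_j^k(\Gamma)$}
Extend cochains by zero to all tuples. By doubling and Fubini's theorem,
\begin{equation}\label{local}
\int_M\int_{B_{L\rho}(y)^{k+1}}\rho^{-2k}u^2\,d(\mu^y)^{k+1}d\mu(y)\leqslant C_L\|u\|^2 .
\end{equation}
By a \emph{kernel} we mean a finite sum of products $g(y)A(\xi)$, where $g$ is bounded and Borel on $M$, and $A$ is bounded, compactly supported and a.e.\ continuous on $(\R^n)^{k+1}$. For a kernel $A(y,\xi)$ with support in $\{\max|\xi_i|<L\}$ put
$$\mathcal P(u,A)=\int_M\int_{B_{L\rho}(y)^{k+1}}\rho^{-k}u(\bx)\,A\big(y,e_y(\bx)/\rho\big)\,d(\mu^y)^{k+1}d\mu(y).$$
We use the following consequence of (\ref{local}) repeatedly: changing the factor $A$ by a uniformly bounded function that tends to zero in measure changes $\mathcal P$ by $o(1)\|u\|$. In particular the choice of $L$ is immaterial.

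\begin{lemma}\label{R}
For a test form $\theta$ put $A_\theta(y,\xi)=a_k\nu_n^{-k-1}1_{\Omega_k\cap\{|\xi_0|<1\}}I\theta_y(\xi)$. Then
$$\langle u,R\theta\rangle=\mathcal P(u,A_\theta)+o(1)\|u\|,\qquad\langle R\theta',R\theta\rangle\to\langle\theta',\theta\rangle .$$
\end{lemma}

\begin{proof}
Inserting an average over $y\in B_\rho(x_0)$ in (\ref{norm}) gives
\begin{equation}\label{base}
\langle u,u'\rangle=\frac{a_k}{\rho^{2k}}\int_M\sum_{\bx:\,d(x_0,y)<\rho}\frac{\mu_{x_0}\cdots\mu_{x_k}}{v(x_0)^k\mu(B_\rho(x_0))}\,u(\bx)u'(\bx)\,d\mu(y).
\end{equation}
The function $\rho^{-k}R\theta$ is uniformly bounded. For a.e.\ $y$, on the cliques in this sum it equals $I\theta_y(e_y(\bx)/\rho)+o(1)$, and the weight is $(1+o(1))\nu_n^{-k-1}(\mu^y)^{k+1}$. This gives the first claim. The second follows from (E1), (E2) and (\ref{ak}). For $k=n+1$ the limit is zero.
\end{proof}

It follows from the lemma and the density of test forms that bounded sequences of cochains have weakly convergent subsequences. Likewise $u\wto\omega$ and $u'\to\omega'$ imply $\langle u,u'\rangle\to\langle\omega,\omega'\rangle$. By a diagonal argument every $\omega\in L^2$ is a strong limit, and for $\omega\in\dom\dd$ there are $u\to\omega$ with $\delta u\to\dd\omega$.

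Let $\psi(\xi)=\psi(|\xi|)$ be the multiple of $(1-64|\xi|^2)_+$ with integral one on $\R^n$. Define
$$q_x(y)=\frac{\mu_x\psi(d(x,y)/\rho)}{\sum_{x'}\mu_{x'}\psi(d(x',y)/\rho)},\qquad Wu=\sum_{\bx}u(\bx)\,q_{x_0}\,\dd q_{x_1}\wedge\dots\wedge\dd q_{x_k}.$$
Then $Wu$ is a test form, and only vertices within $\rho/8$ of $y$ contribute to $Wu(y)$. We have $\sum q_x=1$ and $q_x(y)+\rho|\dd q_x(y)|\leqslant C\mu^y(\{x\})$. Hence
\begin{equation}\label{W}
W1=1,\qquad\dd Wu=W\delta u,\qquad\|Wu\|\leqslant C\|u\| .
\end{equation}

\begin{proposition}\label{key}
If $u\wto\omega$ and $\|\delta u\|$ is bounded, then $Wu\to\omega$ weakly in $L^2$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence. By (\ref{local}) and (E2), $\limsup|\mathcal P(u,A)|\leqslant C_L\|A\|_{L^2}$. So we may assume that
$$\mathcal P(u,A)\to\int_M\int\hat u_y(\xi)A(y,\xi)\,d\xi\,d\mu(y)$$
for all kernels, where $\hat u$ is locally square integrable and alternating in $\xi$. We check that $\hat u_y$ satisfies the hypotheses of Lemma \ref{flat} for a.e.\ $y$.

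Let $A\in C_c(\Omega_{k+1})$, and let $A_i$ be its integral in the $i$-th variable. By (E1) and (E2),
$$\sum_i(-1)^i\mathcal P(u,gA_i)=\rho\,\mathcal P(\delta u,gA)+o(1)\to0 .$$
Hence $\delta\hat u_y=0$ on $\Omega_{k+1}$.

Next let $A\in C_c((\R^n)^{k+1})$. Integrating first in $y$ gives $\mathcal P(u,gA)=\langle u,\rho^kF_A\rangle$, where the inner product is extended to non-alternating functions and
$$F_A(\bx)=\frac{\nu_n^{k+1}v(x_0)^k}{a_k}\int_{\bigcap_iB_{L\rho}(x_i)}\frac{g(y')A(e_{y'}(\bx)/\rho)}{\mu(B_\rho(y'))^{k+1}}\,d\mu(y').$$
This function is uniformly bounded. At a typical Lebesgue point $y$ of $g$, properties (E1)--(E3) give, uniformly for tuples in $B_{2\rho}(y)$,
$$F_A(\bx)=a_k^{-1}\nu_n^k\,g(y)\int_{\R^n}A\big(e_y(\bx)/\rho-(h,\dots,h)\big)\,dh+o(1).$$
The main term does not change when $A$ is replaced by a translate $A'$. By (\ref{base}), $\mathcal P(u,gA)-\mathcal P(u,gA')\to0$. Hence $\hat u_y$ is translation invariant.

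Finally, put $\xi=e_y(x)/\rho$. By (E1), (E2), Lemma \ref{dist} and $\int\dd\psi=0$,
$$q_x(y)=\mu^y(\{x\})\big(\psi(\xi)+o(1)\big),\qquad\rho\,\dd q_x(y)=\mu^y(\{x\})\big(-\dd\psi(\xi)+o(1)\big),$$
with bounded errors that tend to zero in measure. So for a test form $\theta$ we get $\langle Wu,\theta\rangle\to\int\langle w_y,\theta_y\rangle d\mu$, where $w_y$ is associated with $\hat u_y$ as in Lemma \ref{flat}. By Lemmas \ref{flat} and \ref{R} this integral equals $\lim\mathcal P(u,A_\theta)=\langle\omega,\theta\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Every point of the graph of $\dd$ is a strong limit of points of the graph of $\delta$. Conversely, suppose $(u,\delta u)\wto(\omega,\beta)$. Proposition \ref{key}, applied to $u$ and to $\delta u$, gives $(Wu,\dd Wu)\to(\omega,\beta)$ weakly. Thus $\omega\in\dom\dd$ and $\dd\omega=\beta$.

Let $\Pi_\Gamma$ and $\Pi$ be the orthogonal projections onto the two graphs, and let $p_\Gamma\to p$ be a strongly convergent sequence of pairs. Any weak limit $p'$ of $\Pi_\Gamma p_\Gamma$ lies in the graph of $\dd$, and $p-p'$ is orthogonal to that graph. So $p'=\Pi p$. Moreover $\|\Pi_\Gamma p_\Gamma\|^2=\langle\Pi_\Gamma p_\Gamma,p_\Gamma\rangle\to\|\Pi p\|^2$, so the convergence is strong. The diagonal blocks of $\Pi$ are $(1+\dd^*\dd)^{-1}$ and $1-(1+\dd\dd^*)^{-1}$, and
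$$(1+\Delta_M)^{-1}=(1+\dd^*\dd)^{-1}+(1+\dd\dd^*)^{-1}-1 .$$
The same identities hold for $\delta$. This proves the claim for $F(\lambda)=(1+\lambda)^{-1}$, and the Stone--Weierstrass theorem gives all $F$. For the consequences, take $F$ supported near a point of the spectrum, or equal to $1$ on $[0,\lambda_j^k(M)+\eta]$ and to $0$ beyond $\lambda_j^k(M)+2\eta$.
\end{proof}

\subsection*{Lower bound for $\lambda_j^k(\Gamma)$}
We identify $C^k$ with its dual and then call its elements \emph{discrete chains}, with $\partial=\delta^*$. The symbol $[x_0,\dots,x_k]$ denotes evaluation at $\bx$, and is extended multilinearly to measures on $X$. Elements of $\dom\dd^*$, regarded as functionals on forms, are called \emph{$L^2$ chains}, with $\partial=\dd^*$. By (\ref{W}), $W^*$ is a bounded chain map.

Let $E$ be the spectral projection of $\Delta_M^k$ onto $[0,\Lambda)$. For an $L^2$ chain $\zeta$ and $\omega\in\dom\dd$,
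\begin{equation}\label{tail}
|\langle\zeta,(1-E)\omega\rangle|\leqslant\Lambda^{-1/2}\big(\|\zeta\|\|\dd\omega\|+\|\partial\zeta\|\|\omega\|\big).
\end{equation}
Indeed, $\ker\dd$ reduces $\Delta_M^k$, which equals $\dd\dd^*$ on $\ker\dd$ and $\dd^*\dd$ on its complement. The same inequality holds on $\Gamma$.

\begin{lemma}\label{criterion}
Suppose that $\Delta_M^k$ has discrete spectrum, and that every discrete $k$-chain can be written as $z=W^*\zeta+b+\partial b'$, with an $L^2$ chain $\zeta$ and
\begin{equation}\label{lift}
\|\zeta\|+\|\partial\zeta\|+\rho^{-1}(\|b\|+\|b'\|)\leqslant C(\|z\|+\|\partial z\|).
\end{equation}
Then the spectra converge in degree $k$.
\end{lemma}

\begin{proof}
Let $z$ be unit eigenvectors with bounded eigenvalues. Along a subsequence $z\wto\omega\in\dom\dd$. Choose $u'\to\omega$ with $\delta u'$ bounded, and put $u=z-u'\wto0$. Then $\langle z,u\rangle=\langle\zeta,Wu\rangle+O(\rho)$. By Proposition \ref{key}, $Wu$ tends weakly to zero, and $\dd Wu$ is bounded. Since $E$ has finite rank, (\ref{tail}) gives $\limsup|\langle\zeta,Wu\rangle|\leqslant C\Lambda^{-1/2}$ for every $\Lambda$. Therefore $\|z\|^2=\langle z,u'\rangle+o(1)\to\|\omega\|^2$.

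So the first $j+1$ orthonormal eigenvectors converge strongly along subsequences. By Theorem \ref{T1} their limits are orthonormal eigenforms with the limiting eigenvalues. Hence $\liminf\lambda_j^k(\Gamma)\geqslant\lambda_j^k(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{examples} it remains to verify (\ref{lift}) for $k=0,1$. The space is geodesic and satisfies a weak $(1,1)$-Poincar\'e inequality \cite{Ra}. Fix a small $\eta$, and let $\beta_x$ be the normalized indicator of $B_{\eta\rho}(x)$. If $d(x,x')\leqslant\eta\rho$, then for Lipschitz $f$,
$$|(\beta_{x'}-\beta_x)(f)|\leqslant C\rho\,\mu(B_\rho(x))^{-1/2}\|\dd f\|_{L^2(B_{\rho/8}(x))}.$$
By duality, $\beta_{x'}-\beta_x$ is the boundary of an $L^2$ chain in $B_{\rho/8}(x)$ of norm at most $C\rho\,\mu(B_\rho(x))^{-1/2}$.

Put $S[x]=\beta_x$. For an edge $e=[x,x']$, cut a geodesic from $x$ to $x'$ into at most $1+1/\eta$ pieces of length at most $\eta\rho$, and let $Se$ be the sum of the corresponding chains. Then $\partial S=S\partial$.

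Put $H[x]=[W^*\beta_x,x]$. The chain $\gamma_e=e-W^*Se-H\partial e$ is a cycle, and its vertices lie within $3\rho/4$ of the midpoint of the geodesic. Let $p_e$ be the normalized restriction of $\mu_X$ to the $\rho/8$-ball about the midpoint. The cone $He=[p_e,\gamma_e]$ then consists of cliques. In degrees $0$ and $1$ we obtain
$$z=W^*Sz+H\partial z+\partial Hz .$$

We estimate the adjoints of $S$ and $H$. First,
$$|Se(\omega)|^2\leqslant C\rho^2\mu(B_\rho(x))^{-1}\int_{B_{2\rho}(x)}|\omega|^2d\mu,$$
and summation with the weights (\ref{norm}) gives $\|S\|\leqslant C$. Next, $Se$ has $L^1$ norm at most $C\rho$. So the coefficients of $W^*Se$ are bounded by $C\mu^x\otimes\mu^x$, and those of $W^*\beta_x$ and $p_e$ by $C\mu^x$. For $u\in C^2$, the number $|He(u)|$ is therefore at most a constant times the integral of
$$|u(p,x,x')|+|u(p,a,x)|+|u(p,a,x')|+|u(p,a,a')|$$
over $p,a,a'\in B_{2\rho}(x)$ with respect to $\mu^x$. The Cauchy--Schwarz inequality and doubling give $\|H\|\leqslant C\rho$. The bounds in degree zero follow in the same way. This proves (\ref{lift}).
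\end{proof}

\section{Polyhedra}

In this section polyhedra are finite and pure, but may be disconnected or of dimension zero. We realize them linearly in $\R^D$ by barycentric coordinates. Up to equivalence of norms, $\dom\dd$ and the complex of $L^2$ chains are bi-Lipschitz invariant. Both are preserved by multiplication by Lipschitz functions.

Extend the map $f$ in a test form $f^*\alpha$ to $\R^D$ and mollify it. By the weak continuity of minors, the resulting smooth forms and their differentials converge weakly$^*$ in $L^\infty$ on each $n$-simplex. Thus smooth forms on $\R^D$ are a core for $\dd$. An $L^2$ chain is then a current which, together with its boundary, is given by an $L^2$ field of multivectors tangent to $M$. The identity $\zeta(\dd\theta)=\partial\zeta(\theta)$ holds for all test forms even if these fields are only in $L^1$.

Let $\cH_k(U)$ be the homology of the compactly supported $L^2$ chains in $U$. Its reduced version $\widetilde\cH_k(U)$ uses \emph{reduced cycles}, which in degree zero are required to satisfy $\zeta(1)=0$. Normal currents compute the real homology of a polyhedron \cite{FF}, so there is a natural map $\cH_k(M)\to H_k(M;\R)$.

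Let $C(L)=\{tw:t\geqslant0,\,w\in L\}$ be a cone of dimension $c$, let $h_t$ be the dilations, and let $\mathcal E$ be the Euler field. For a $k$-chain $\zeta$, the homotopy formula and scaling give
\begin{equation}\label{cone}
\begin{gathered}
h_{b\#}\zeta-h_{a\#}\zeta=\partial H_a^b\zeta+H_a^b\partial\zeta,\qquad H_a^b\zeta=\int_a^b\mathcal E\wedge h_{t\#}\zeta\,\frac{dt}t,\\
\|h_{t\#}\zeta\|=t^{k-c/2}\|\zeta\| .
\end{gathered}
\end{equation}
The open star $\st\sigma$ of an $m$-dimensional face is homeomorphic to $\R^m\times C(L_\sigma)$ by a locally bi-Lipschitz map. The next two lemmas adapt Cheeger's arguments for pseudomanifolds \cite{Ch,Ch2} to our complex.

\begin{lemma}\label{homology}
The spaces $\cH_k(M)$ are finite dimensional. If $(\mathrm L_\ell)$ holds, then $\widetilde\cH_k(\st\sigma)=0$ for all $\sigma$ and $k<\ell$, and $\cH_k(M)\to H_k(M;\R)$ is bijective for $k<\ell$ and surjective for $k=\ell$.
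\end{lemma}

\begin{proof}
First, $\cH_k(\R\times Y)\cong\cH_k(Y)$. Indeed, average the linear retractions onto $\{s\}\times Y$ over $s\in[0,1]$. The averaged projection and homotopy are bounded in $L^2$ on bounded sets.

Next let $\zeta$ be a compactly supported reduced $k$-cycle in a cone of dimension $c\geqslant1$. If $2k+2>c$, then $H_0^1\zeta$ converges in $L^2$, because $|\mathcal E|\leqslant Ct$ on the support of $h_{t\#}\zeta$. Its boundary is $\zeta$. If $2k+2\leqslant c$, then $-H_1^\infty\zeta$ converges in $L^2$ on bounded sets and has boundary $\zeta$. Cutting it off shows that $\zeta$ is homologous to a cycle in $C(L)\setminus\{0\}\cong\R\times L$. Thus, with $c=\operatorname{codim}\sigma$, the space $\widetilde\cH_k(\st\sigma)$ vanishes if $2k+2>c$, and is a quotient of $\widetilde\cH_k(L_\sigma)$ otherwise.

Now use induction on the dimension. The links inherit $(\mathrm L_\ell)$, so the assertion on stars follows, as does the finite dimensionality of $\cH_k(\st\sigma)$. By Lipschitz partitions of unity, the cover by the open stars of vertices gives a Mayer--Vietoris spectral sequence
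$$E^1_{pq}=\bigoplus_{\dim\sigma=p}\cH_q(\st\sigma)\ \Longrightarrow\ \cH_{p+q}(M).$$
This proves finite dimensionality. The same spectral sequence for normal currents is concentrated in $q=0$. The comparison map is onto on $E^1$ and bijective for $q<\ell$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{discrete}
On a polyhedron, or an admissible space as in Theorem \ref{T4}, every $\Delta_M^k$ has discrete spectrum.
\end{lemma}

\begin{proof}
Discreteness is equivalent to the following div--curl property: if the $k$-chains $\zeta_i$ and the $k$-forms $\omega_i$ are bounded in the graph norms, and $\omega_i\to0$ weakly, then $\zeta_i(\omega_i)\to0$. One direction is (\ref{tail}), and for the other take $\zeta_i=\omega_i$. The property is local and bi-Lipschitz invariant.

We use induction on $n$, the case $n=0$ being trivial. Let $L$ be the link of a vertex. On $[0,1]\times L$, sums of products of smooth forms are a core for $\dd$. So products of eigenforms are eigenforms, and the spectrum is discrete. Hence the div--curl property holds in all degrees away from the vertices.

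It remains to consider $\zeta_i$ and $\omega_i$ with supports in a fixed compact subset of $C(L)$. Fix $t>0$, and put $H=H_1^t$ and $\zeta_i'=h_{t\#}\zeta_i-\zeta_i$. Let $\chi$ be a cutoff equal to $1$ near the apex and supported within distance $r$ of it. Then $\zeta_i'((1-\chi)\omega_i)\to0$, and by (\ref{cone})
$$\zeta_i'(\chi\omega_i)=H\zeta_i(\dd\chi\wedge\omega_i)+H\zeta_i(\chi\,\dd\omega_i)+H\partial\zeta_i(\chi\omega_i).$$
The first term tends to zero, by the div--curl property away from the apex. The other two are at most $C_tr$, since $|\mathcal E|\leqslant r$ on the support of $\chi$. Letting $r\to0$ gives $\zeta_i'(\omega_i)\to0$. Hence $\limsup|\zeta_i(\omega_i)|\leqslant Ct^{k-n/2}$ for every $t>0$, which settles the degrees $k\neq n/2$. For $k=n/2$, the nonzero spectrum comes from the degrees $k\pm1$, and the kernel is finite dimensional by Lemma \ref{homology}.
\end{proof}

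For a point $o$, let $\st o$ be the open star of the face that contains $o$ in its interior.

\begin{lemma}\label{apex}
For every $A\geqslant1$ there is $C$ with the following property. For all $x$ and small $r$ there are $o\in M$ and $s\in[r,Cr]$ with $B_r(x)\subset B_s(o)$ and $B_{As}(o)\subset\st o$.
\end{lemma}

\begin{proof}
Let $Q$ be large. One of the $n+2$ intervals $[Q^lr,Q^{l+1}r)$, $0\leqslant l\leqslant n+1$, contains no barycentric coordinate of $x$. Delete the coordinates below this interval and renormalize to obtain $o$. Then $d(x,o)\leqslant C_0Q^lr$ and $d(o,M\setminus\st o)\geqslant Q^{l+1}r/C_0$, where $C_0$ depends only on $M$. Take $s=(C_0+1)Q^lr$.
\end{proof}

\begin{lemma}\label{fill}
Suppose that $(\mathrm L_\ell)$ holds and $k<\ell$. For small $r$, every reduced $L^2$ cycle $\zeta$ of degree $k$ in $B_r(x)$ is the boundary of an $L^2$ chain in $B_{Cr}(x)$ of norm at most $Cr\|\zeta\|$.
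\end{lemma}

\begin{proof}
In the cone $\R^m\times C(L_\sigma)$, the reduced cycles supported in the closed unit ball form a Hilbert space. By Lemma \ref{homology} each of them bounds a compactly supported chain. By the Baire and open mapping theorems, the filling can be chosen in a fixed ball and with norm at most $C\|\zeta\|$. There are finitely many such cones, so the claim follows by scaling and Lemma \ref{apex}.
\end{proof}

We end the section with examples of the link condition.

\begin{example}
The spectra converge in all degrees on metric graphs, on piecewise smooth manifolds with or without boundary, on books with any number of pages, and on all Cohen--Macaulay complexes. On a $2$-dimensional polyhedron they do so exactly when the links of the vertices are connected.
\end{example}

\begin{example}
Glue two closed $3$-manifolds along a circle. The links of the edges of the circle are disconnected. The spectra converge on functions, to that of the disjoint union, as in \cite{Lu}. In degree one there are at least $\kappa\sqrt\Lambda$ spurious eigenvalues below a large $\Lambda$.
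\end{example}

\begin{example}
On a closed oriented Witt pseudomanifold, the spectra converge in all degrees if and only if it is a rational homology manifold. Indeed, under $(\mathrm L_n)$, induction on the codimension shows that each link is a rational homology manifold. It is then a homology sphere, by Poincar\'e duality and the Witt condition in the middle degree. The converse is immediate.
\end{example}

\begin{example}\label{susp}
Give $S^2\times S^3$ the product metric with $\mathrm{Ric}=4$. Its spherical suspension is an $\RCD(5,6)$ space \cite{Ke}. It satisfies $(\mathrm L_2)$ but not $(\mathrm L_3)$, so the spectra do not converge in degree $3$.
\end{example}

\section{Proof of Theorems \ref{T3} and \ref{T4}}

\subsection*{Convergence under the link condition}
Let $M$ be a Riemannian polyhedron. Discrete cycles can be filled locally with no hypothesis on the links.

\begin{lemma}\label{crush}
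For every $L\geqslant1$ there is $C$ such that every reduced discrete $k$-cycle $z$, $k\leqslant n$, with vertices in a ball $B_{L\rho}(x)$ is the boundary of a discrete chain with vertices in $B_{C\rho}(x)$ and of norm at most $C\rho\|z\|$.
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$. By Lemma \ref{apex}, $z$ lies in a ball $B=B_s(o)$ with $1\leqslant s\leqslant C$ and $B_{4s}(o)\subset\st o$. Freeze the metrics of the simplices at $o$, or in the embedded case replace the embedding by its differential at $o$ on each simplex. This changes distances on $B$ by $O(\rho)$ and turns them into those of a Euclidean cone. Write $|x|=d(o,x)$, and let $\lambda y$ be the dilation of $y$ about $o$. The law of cosines gives, for $x,y\in B$ and $0\leqslant\lambda\leqslant1$,
$$d(x,\lambda y)^2=\lambda\,d(x,y)^2+(1-\lambda)|x|^2-\lambda(1-\lambda)|y|^2+o(1).$$
Take $\lambda=1-\tau$ with $\tau=1/(2s^2)$. If $|x|\leqslant|y|$ and $d(x,y)<1$, the right side is at most $1-\tau/2+o(1)$. So when $|y|\geqslant1/4$, every $y'\in B_{\tau/10}(\lambda y)$ satisfies
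\begin{equation}\label{dom}
|y'|\leqslant|y|-\tau/8,\qquad d(x,y')<1\ \text{ whenever }|x|\leqslant|y|,\ d(x,y)<1 .
\end{equation}

Start an independent random trajectory at each vertex in $B$. A step from $y$ chooses $y'$ according to the normalized restriction of $\mu_X$ to $B_{\tau/10}(\lambda y)$. The trajectory stops when it enters $B_{1/4}(o)$, which takes at most $C$ steps. Perform the steps one at a time, always moving a particle that is currently farthest from $o$. By (\ref{dom}), this gives a sequence of simplicial maps of the clique complex, with consecutive maps contiguous. The chain homotopy for one step sends a simplex containing the moving particle to $\pm[y',y_0,\dots,y_k]$, where the $y_i$ are the current positions, and sends other simplices to zero. At the end, cone from a $\mu_X$-random vertex of $B_{1/4}(o)$. Let $H$ be the expectation of the sum of these homotopies. Then $z=\partial Hz$.

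Let $\bar\mu$ be the normalized restriction of $\mu_X$ to $B$. Each step, and the choice of the cone vertex, has density at most $C$ with respect to $\bar\mu$. The value $H^*u(\bx)$ is an expectation of at most $C$ terms. Each term is $\pm u$ evaluated at one position of each of the $k+1$ particles, together with either the next position of one of them or the cone vertex. There are at most $C$ choices for the step numbers of these positions. For each choice, independence shows that if $\bx$ has law $\bar\mu^{k+1}$ restricted to distinct entries, then the resulting tuple has law at most $C\bar\mu^{k+2}$. Hence
$$\int(H^*u)^2\,d\bar\mu^{k+1}\leqslant C\int u^2\,d\bar\mu^{k+2}.$$
In the original scale this says that $\|H\|\leqslant C\rho$.
\end{proof}

To compare discrete chains with $L^2$ chains, we use the mapping cone of $W^*$. Let $\mathcal C_k$ consist of the pairs $(z,\zeta)$ of a discrete $k$-chain and an $L^2$ chain of degree $k-1$, with
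$$D(z,\zeta)=(\partial z-W^*\zeta,-\partial\zeta),\qquad\|(z,\zeta)\|=\|z\|+\rho\|\zeta\|+\rho^2\|\partial\zeta\| .$$
Then $D^2=0$ and $\|D\|\leqslant C/\rho$.

\begin{lemma}\label{weil}
Suppose that $(\mathrm L_\ell)$ holds and $k\leqslant\ell$. Every $a\in\mathcal C_k$ with $Da=0$ equals $Dw$ for some $w$ with $\|w\|\leqslant C\rho\|a\|$.
\end{lemma}

\begin{proof}
First let $a=(z,\zeta)$ be supported in a ball of radius $L\rho$. If $k\geqslant1$, then $\zeta$ is a reduced cycle; for $k=1$ this follows from $\zeta(1)=\partial z(1)=0$. Let $\beta$ be its filling from Lemma \ref{fill}. If $k=0$, let $\beta$ be the multiple of the indicator of the ball with $\beta(1)=z(1)$. In both cases $\|\beta\|\leqslant C\|a\|$, and $z-W^*\beta$ is a reduced discrete cycle. Let $b$ be its filling from Lemma \ref{crush}. Then $w=(b,-\beta)$ is as required, and is supported in a concentric ball of radius $C_L\rho$.

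For general $a$, take a partition of unity $\chi_\alpha$ with Lipschitz constants $C/\rho$, subordinate to $\rho$-balls of bounded overlap. Let $\chi_\alpha$ act on $L^2$ chains by multiplication, and on a discrete simplex by its mean over the vertices. Then $\sum\chi_\alpha=1$ on $\mathcal C$, and $\sum\|\chi_\alpha a'\|^2\leqslant C\|a'\|^2$ for all $a'$. Put
$$a^p_{\alpha_0\dots\alpha_p}=\chi_{\alpha_0}D\chi_{\alpha_1}D\cdots D\chi_{\alpha_p}a\in\mathcal C_{k-p}.$$
With the $\ell^2$ norm over the indices, $\|a^p\|\leqslant C\rho^{-p}\|a\|$. Let $\check\partial$ be the \v Cech boundary, that is, the alternating sum of the summations over one index. It commutes with $D$, and $\check\partial^2=0$. Summing $a^p$ over any index other than $\alpha_0$ gives zero, since $D^2=0$ and $Da=0$. Thus $\check\partial a^{p+1}=Da^p$ and $\check\partial a^0=a$.

Starting from $a^{k+1}=0$ and $w^{k+1}=0$, we solve
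$$Dw^p=a^p-\check\partial w^{p+1}\qquad(p=k,\dots,0).$$
The right side is $D$-closed by the preceding equation. Its nonzero components have their supports and all their index balls within $C\rho$ of each other. So the local case applies to each component, and gives $\|w^p\|\leqslant C\rho^{1-p}\|a\|$. Finally $w=\check\partial w^0$ satisfies $Dw=a$, and $\|w\|\leqslant C\rho\|a\|$ by bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $(\mathrm L_\ell)$ holds, and let $z$ be a discrete chain of degree $k\leqslant\ell$. Lemma \ref{weil}, applied to $(\partial z,0)$, gives
$$\partial z=\partial b+W^*\beta,\qquad\partial\beta=0,\qquad\|b\|+\rho\|\beta\|\leqslant C\rho\|\partial z\|.$$
For $k=0$ take $b=\beta=0$. Now $D(z-b,\beta)=0$, and a second application gives
$$z-b=\partial b'+W^*\zeta,\qquad\partial\zeta=\beta,\qquad\|b'\|+\rho\|\zeta\|\leqslant C\rho(\|z\|+\|\partial z\|).$$
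This is (\ref{lift}). The spectra converge by Lemmas \ref{discrete} and \ref{criterion}.

If $(\mathrm L_\ell)$ fails, then Theorem \ref{T4}, proved below, applies with some $i<\ell$. Taking $\Lambda$ outside the spectrum of $\Delta_M^{i+1}$ shows that the eigenvalues do not converge in degree $i+1$.
\end{proof}

\subsection*{Spurious eigenvalues}

\begin{proof}[Proof of Theorem \ref{T4}]
Discreteness is Lemma \ref{discrete}. Let $\sigma$ be the given face, $L$ its link and $c=n-m$. Then $\gamma:=c-1-2i\geqslant1$. The link satisfies $(\mathrm L_i)$, and $\widetilde H_i(L;\R)\ne0$. By Lemma \ref{homology} there are a reduced $L^2$ cycle $\zeta$ of degree $i$ on $L$ and a smooth $i$-form $\alpha$ on $\R^D$, closed near $L$, with $\zeta(\alpha)=1$.

We work in a fixed large compact part of $\st\sigma\cong\R^m\times C(L)$, with points $(y,tw)$. There $\mu$ is comparable to $t^{c-1}dy\,dt\,dw$. Fix $s\in(0,1]$ and a point $y_0$ in the unit ball of $\R^m$. The constants below do not depend on $s$. For a large fixed $A$, put
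$$\Theta=\int_{A\rho}^{\sqrt\rho}t^{-\gamma}dt .\qquad\text{Then}\quad\Theta\to\infty,\qquad\rho^{1-\gamma}+\int_\rho^2t^{-\gamma}dt\leqslant C\Theta .$$

\emph{The cochain.} Let $\chi(t)$ increase from $0$ to $1$ on $[A\rho,\sqrt\rho]$ with $\chi'=t^{-\gamma}/\Theta$, and be constant on either side. Let $a(y)$ be a $1/s$-Lipschitz cutoff equal to $1$ on $B_{2s}(y_0)$ and to $0$ outside $B_{3s}(y_0)$. Apply the formula defining $R$ to the map $(a,\chi,w)$, with $w$ arbitrary where $t=0$, and put
$$g=R(\chi\alpha),\qquad u=R(a\,\dd\chi\wedge\alpha).$$
Both are extended by zero outside our region. They vanish on cliques at whose vertices $\chi=0$. On any other clique the values of $w$ lie within $C/A$ of each other, so $\alpha$ is closed on their convex hull. Thus
$$\delta g=R(\dd\chi\wedge\alpha),\qquad\delta u=R(\dd a\wedge\dd\chi\wedge\alpha)$$
in the region. On a clique at level $t$, the increments of $a$, $\chi$ and $w$ are at most $C\rho/s$, $C\rho t^{-\gamma}/\Theta$ and $C\rho/t$. The cochain $u$ is supported where $\rho\leqslant t\leqslant2\sqrt\rho$. Since $-2\gamma-2i+c-1=-\gamma$, we get
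\begin{equation}\label{u}
\|u\|^2+s^2\|\delta u\|^2\leqslant Cs^m\Theta^{-2}\int_\rho^2t^{-\gamma}dt\leqslant Cs^m/\Theta .
\end{equation}

\emph{The chain.} Let $p(y)$ be the uniform probability density on $B_s(y_0)$. Let $\vartheta(t)$ be a Lipschitz cutoff equal to $1$ for $t\leqslant1$ and to $0$ for $t\geqslant2$. Write $\zeta_{y,t}$ for the image of $\zeta$ under $w\mapsto(y,tw)$, and define
$$Z(\omega)=\iint p(y)\vartheta(t)\,\zeta_{y,t}(\iota_{\partial_t}\omega)\,dt\,dy .$$
Since $\zeta$ is a reduced cycle, there is no boundary term at $t=0$, and
$$\partial Z=-\iint p(y)\vartheta'(t)\,\zeta_{y,t}\,dt\,dy,\qquad\|\partial Z\|^2\leqslant Cs^{-m}.$$
The density of $Z$ is at most $Cs^{-m}t^{i+1-c}|\zeta(w)|$, which is integrable. So $z=Z\circ W$ is a discrete chain, and $\partial z=W^*\partial Z$.

The part of $Z$ with $t>\rho$ has squared $L^2$ norm at most $Cs^{-m}\Theta$. The part with $t\leqslant\rho$ is covered by $C(s/\rho)^m$ balls of radius $\rho$ with bounded overlap, and has mass at most $Cs^{-m}\rho^{m+i+1}$ in each. On such a ball, $|Wu'|$ is at most $C\rho^{-n/2}$ times the norm of $u'$ on the doubled ball. Hence this part contributes to $\|z\|^2$ at most
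$$C(s/\rho)^m\rho^{-n}s^{-2m}\rho^{2m+2i+2}=Cs^{-m}\rho^{1-\gamma}.$$
Altogether
\begin{equation}\label{z}
\|z\|^2\leqslant Cs^{-m}\Theta,\qquad\|\partial z\|^2\leqslant Cs^{-m}.
\end{equation}

Near the support of $Z$ we have $a=1$, so $u=\delta g$ there and $z(u)=\partial Z(Wg)$. Near the support of $\partial Z$ we have $g=R\theta$, for a fixed test form $\theta$ equal to $w^*\alpha$ there. By Lemma \ref{R} and Proposition \ref{key},
\begin{equation}\label{pair}
z(u)\to\partial Z(\theta)=\zeta(\alpha)=1 .
\end{equation}

\emph{Counting.} Choose $J\geqslant\kappa_0s^{-m}$ centers $y_0$ that are $10s$-separated. If $m=0$, take $J=1$ and $a=p=1$. The corresponding pairs $(u_l,z_l)$ have separated supports. For a unit vector $\xi\in\R^J$ put
$$u_\xi=(\Theta s^{-m})^{1/2}\sum\xi_lu_l,\qquad z_\xi=(\Theta s^{-m})^{-1/2}\sum\xi_lz_l .$$
By (\ref{u})--(\ref{pair}), uniformly in $\xi$,
$$\|u_\xi\|+\|z_\xi\|\leqslant C,\qquad\|\delta u_\xi\|\leqslant C/s,\qquad\|\partial z_\xi\|\to0,\qquad\langle z_\xi,u_\xi\rangle\to1 .$$
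Also $u_\xi\wto0$, because the norm of any $R\theta$ on the region $t\leqslant2\sqrt\rho$ tends to zero.

Take $s=(\Lambda_0/\Lambda)^{1/2}$ with $\Lambda_0$ large, and let $E$ be the spectral projection of $\Delta_\Gamma^{i+1}$ onto $[0,\Lambda)$. By (\ref{tail}), eventually $\langle z_\xi,Eu_\xi\rangle\geqslant1/2$, and so $\|Eu_\xi\|\geqslant1/(2C)$. By Theorem \ref{T1}, the $\mathcal N_M^{i+1}(\Lambda)$ orthonormal eigenforms with eigenvalues below $\Lambda$ are strong limits of vectors in the range of $E$. These vectors are asymptotically orthogonal to all the $Eu_\xi$, since $u_\xi\wto0$. Therefore the rank of $E$ is eventually at least $\mathcal N_M^{i+1}(\Lambda)+J$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} G. Allaire, \emph{Homogenization and two-scale convergence}, SIAM J. Math. Anal. \textbf{23} (1992).
\bibitem{AFW} D. Arnold, R. Falk, R. Winther, \emph{Finite element exterior calculus: from Hodge theory to numerical stability}, Bull. Amer. Math. Soc. \textbf{47} (2010).
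\bibitem{BSSS} L. Bartholdi, T. Schick, N. Smale, S. Smale, \emph{Hodge theory on metric spaces}, Found. Comput. Math. \textbf{12} (2012).
\bibitem{Br} M. Braun, \emph{Heat flow on 1-forms under lower Ricci bounds. Functional inequalities, spectral theory, and heat kernel}, J. Funct. Anal. \textbf{283} (2022).
\bibitem{BS} E. Bru\`e, D. Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. \textbf{73} (2020).
\bibitem{BIK} D. Burago, S. Ivanov, Y. Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory \textbf{4} (2014).
\bibitem{BIK2} D. Burago, S. Ivanov, Y. Kurylev, \emph{Spectral stability of metric-measure Laplacians}, Israel J. Math. \textbf{232} (2019).
\bibitem{Ch} J. Cheeger, \emph{On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. \textbf{36} (1980).
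\bibitem{Ch2} J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Differential Geom. \textbf{18} (1983).
\bibitem{CWMK} Y.-C. Chen, W. Wu, M. Meil\u{a}, I. Kevrekidis, \emph{Helmholtzian Eigenmap: topological feature discovery \& edge flow learning from point cloud data}, arXiv:2103.07626.
\bibitem{DP} J. Dodziuk, V. Patodi, \emph{Riemannian structures and triangulations of manifolds}, J. Indian Math. Soc. \textbf{40} (1976).
\bibitem{FF} H. Federer, W. Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960).
\bibitem{G} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. \textbf{251} (2018).
\bibitem{GP} N. Gigli, E. Pasqualetto, \emph{Equivalence of two different notions of tangent bundle on rectifiable metric measure spaces}, Comm. Anal. Geom. \textbf{30} (2022).
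\bibitem{Ha} J.-C. Hausmann, \emph{On the Vietoris--Rips complexes and a cohomology theory for metric spaces}, in Prospects in Topology, Princeton, 1995.
\bibitem{HK} M. Hinz, J. Kommer, \emph{Differential complexes for local Dirichlet spaces, and non-local-to-local approximations}, arXiv:2407.07252.
\bibitem{I} M. Inagaki, \emph{Spectral convergence of graph Laplacians with Ricci curvature bounds and in non-collapsed Ricci limit spaces}, arXiv:2506.07427.
\bibitem{KM} M. Kell, A. Mondino, \emph{On the volume measure of non-smooth spaces with Ricci curvature bounded below}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{18} (2018).
\bibitem{Ke} C. Ketterer, \emph{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. \textbf{103} (2015).
\bibitem{Ki} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994).
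\bibitem{Le} H. V. L\^e, \emph{Empirical Hodge Laplacians: spectral convergence and harmonic forms from point clouds}, arXiv:2605.22265.
\bibitem{LM} D. Lee, K. Maggs, \emph{The geometry of cochains on sampled Vietoris--Rips complexes}, arXiv:2608.11137.
\bibitem{LWZ} J.-P. Lerch, M. Wahl, P. Zamolodtchikov, \emph{On empirical Hodge Laplacians under the manifold hypothesis}, arXiv:2504.03427.
\bibitem{Lu} J. Lu, \emph{Graph approximations to the Laplacian spectra}, arXiv:1910.09224.
\bibitem{MN} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. \textbf{21} (2019).
\bibitem{Ra} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations \textbf{44} (2012).
\bibitem{We} A. Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. \textbf{26} (1952).
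\end{thebibliography}
\end{document}
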